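\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title{Error Exponents for Quantum State Redistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a single-letter lower bound on the error exponent of entanglement-assisted quantum state redistribution. We show that it is exact, up to a critical rate, for full-rank sources whose transferred system is classical or carries an irreducible local symmetry. The formula involves two independent R\'enyi orders, one for each party. As an application, we settle in the negative the question of whether a R\'enyi conditional mutual information with the usual properties can characterize this exponent. We exhibit two sources on which all additive and self-dual information measures agree, but whose exponents differ at every rate slightly above the threshold. The achievability proof uses spectral pinching, and the converse uses the tensorization of maximal correlation.
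\end{abstract}

\section{Introduction}

Quantum state redistribution is the basic compression task in which both the sender and the receiver have side information. A source $\rho_{ABC}$ is purified by $\psi_{RABC}$. Alice holds $AC$ and Bob holds $B$, and they want to move $C$ to Bob without changing $\psi$. With free entanglement, the least rate of classical communication from Alice to Bob is the \emph{conditional mutual information}~\cite{DY08,YD09}
\begin{align}
I(\rho):=I(R:C|B)_\psi=H(C|A)_\rho+H(C|B)_\rho \, .
\end{align}
At a rate $r>I(\rho)$ the infidelity for $n$ copies decays exponentially in $n$. The best exponent $E_\rho(r)$ is called the \emph{reliability function}.

If $A$ or $B$ is trivial, the task reduces to state merging or splitting. For this case Li and Yao~\cite{LY24} showed that, below a critical rate,
\begin{align}\label{eq_standard}
E_\rho(r)=\max_{\alpha\in[1,2]}(\alpha-1)\big(r-I_\alpha(\rho)\big)\,,
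\end{align}
where $I_\alpha$ is the sandwiched R\'enyi mutual information of $R$ and $C$. With side information at both ends there are one-shot bounds~\cite{BCT16,ADJ17,AJW18}, achievable exponents~\cite{Sharma15} and strong converse bounds~\cite{LWD16}, but to our knowledge the reliability function has not been determined. One would expect~\eqref{eq_standard} to persist with a R\'enyi \emph{conditional} mutual information, and many candidates have been proposed (see, e.g.,~\cite{BSW15}).

George, Berta and Tomamichel~\cite[Section~1.1]{GBT26} recently asked whether a family with the basic properties of the conditional mutual information can characterize both the error exponent and the strong converse exponent of state redistribution. For orders in $[\frac12,1]$ they constructed a family that is additive, satisfies data processing, and is self-dual, i.e., invariant under exchanging $A$ and $B$. It gives the strong converse exponent when non-signalling assistance and backward communication are free.

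Here we study the error exponent of the standard task, with shared entanglement and forward communication. For $\alpha>1$ and a positive definite operator $\sigma$ on $C$, let
\begin{align}\label{eq_f}
f_A(\alpha,\sigma):=\frac{\alpha}{\alpha-1}\log\Big\lVert\tr_C\Big(\sigma^{\frac{1-\alpha}{\alpha}}\rho_{AC}^{\frac1\alpha}\Big)\Big\rVert_\alpha \, ,
\end{align}
and define $f_B$ in the same way from $\rho_{BC}$. We prove that every source admits the exponent
\begin{align}\label{eq_main}
\cE(r):=\sup_{\sigma>0}\ \sup_{\alpha,\beta\in(1,2]}\ \frac{r-f_A(\alpha,\sigma)-f_B(\beta,\sigma^{-1})}{\frac1{\alpha-1}+\frac1{\beta-1}} \, ,
\end{align}
see Theorem~\ref{thm_ach}. We then prove that $E_\rho(r)=\cE(r)$ on an explicit interval of rates above $I(\rho)$ for a class of sources that we call symmetric, provided $C$ is correlated with both $A$ and $B$ (Corollary~\ref{cor_exact}). This class contains all positive definite $\rho_{ABC}$ that are classical on $C$, with arbitrary quantum side information, and all positive definite tripartite Werner states.

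The two orders in~\eqref{eq_main} cannot be merged into one additive quantity. We find three-bit sources $\rho$ such that, with $\bar\rho$ denoting $\rho$ with $A$ and $B$ exchanged,
\begin{align}\label{eq_gap}
E_{\rho\otimes\bar\rho}(r)<E_{\rho\otimes\rho}(r)
\end{align}
for all $r$ slightly above $2I(\rho)$. The ratio of the two sides can be made arbitrarily close to two. Any additive self-dual quantity takes the same value on these two sources. Hence no family of such quantities determines the error exponent, by~\eqref{eq_standard} or by any other formula. For the standard task, the answer to the question of~\cite{GBT26} is therefore no (Theorem~\ref{thm_nogo}).

Section~\ref{sec_ach} contains the achievability proof and Section~\ref{sec_conv} the converse. Apart from the definitions in Section~\ref{sec_task}, the two proofs are independent. Section~\ref{sec_app} derives~\eqref{eq_gap} and its consequences.

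\section{Achievability via spectral pinching}\label{sec_ach}

We use the protocol of Anshu, Jain and Warsi~\cite{AJW18}, which combines convex splitting~\cite{ADJ17} with position-based decoding. One perturbation estimate will control both steps.

\subsection{The task}\label{sec_task}

All spaces are finite-dimensional, logarithms are natural, and $\norm{\cdot}_p$ is the Schatten norm. A \emph{code with $M$ messages} for $\rho$ consists of a shared state on systems $K_AK_B$ of any finite size, an instrument $ACK_A\to A$ with outcomes $m\in\{1,\dots,M\}$, and a channel $BK_B\to BC$ for each $m$. Its error is $1-\bra\psi\omega\ket\psi$, where $\omega_{RABC}$ is the output on input $\psi$. Let $\varepsilon(\rho,M)$ be the infimum of this error. For $r\ge0$, we write $\underline E_\rho(r)$ and $\overline E_\rho(r)$ for the lower and upper limits of
\begin{align}
-\frac1n\log\varepsilon\big(\rho^{\otimes n},\lfloor \exp(nr)\rfloor\big)\, ,
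\end{align}
and $E_\rho(r)$ for their common value when they agree. By teleportation and superdense coding, rate $r$ is equivalent to quantum communication at rate $r/2$.

For $T,S\geq0$ with $T$ supported in the support of $S$, let
\begin{align}
Q_\alpha(T\|S):=\tr\Big(S^{\frac{1-\alpha}{2\alpha}}TS^{\frac{1-\alpha}{2\alpha}}\Big)^\alpha
\end{align}
be the sandwiched quasi-entropy~\cite{MDSFT13,WWY14}. Inverses are taken on supports, and marginals of $\psi$ are denoted by $\rho$. Then
\begin{align}\label{eq_dual}
f_A(\alpha,\sigma)=\frac{\log Q_\alpha(\rho_{RBC}\|\rho_{RB}\otimes\sigma)}{\alpha-1}\,,\qquad
f_B(\beta,\sigma^{-1})=\frac{\log Q_\beta(\rho_{RAC}\|\rho_{RA}\otimes\sigma^{-1})}{\beta-1}\,.
\end{align}
This is a weighted form of a duality relation in~\cite{TBH14}. To check it, put $s=1-1/\alpha$. The vector $(\rho_{RB}\otimes\sigma)^{-s/2}\psi$ equals $\sigma^{-s/2}\rho_{AC}^{-s/2}\psi$. Its marginal on $A$ is thus $\tr_C(\sigma^{-s}\rho_{AC}^{1-s})$, and this has the same nonzero eigenvalues as its marginal on $RBC$.

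\subsection{Two auxiliary estimates}

The Bures distance of $T,S\ge0$ is $\dist(T,S):=\min_U\norm{T^{1/2}U-S^{1/2}}_2$, where $U$ is unitary. It is a metric, and by Uhlmann's theorem~\cite{Uhlmann76} it is the least distance between purifications of $T$ and $S$.

\begin{lemma}\label{lem_bures}
Let $T,T_0,S\geq0$, with $T$ and $T_0$ supported in the support of $S$. Then
\begin{align}
\dist(T,S)\le2\,\dist(T_0,S)+\norm{S^{-\frac14}(T-T_0)S^{-\frac14}}_2\,.
\end{align}
\end{lemma}

We prove this in Appendix~\ref{app_bures}. The second estimate passes from order two to lower orders. If $S$ has $\nu$ distinct eigenvalues with eigenprojections $P_k$, the pinching map is $\cP(T)=\sum_kP_kTP_k$. It satisfies $T\le \nu\,\cP(T)$ for $T\ge0$, and the number of distinct eigenvalues of $S^{\otimes n}$ is bounded by a polynomial in $n$ (see~\cite{Hayashi02} and~\cite[Section~2.1]{SBT17}).

\begin{lemma}\label{lem_pinch}
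Let $\psi$ be a vector with marginal $T$ on a subsystem, let $S>0$ be an operator on that subsystem with $\nu$ distinct eigenvalues, and let $\alpha\in(1,2]$. There is a vector $\psi'$, with marginal $T'$, such that
\begin{align}
\Big(3\norm{\psi-\psi'}+Q_2(T'\|S)^{\frac12}\Big)^2\le10\,\nu\,Q_\alpha(T\|S)\,.
\end{align}
\end{lemma}

\begin{proof}
Let $(\lambda_k,s_k)$ be the joint eigenvalues of the commuting operators $\cP(T)$ and $S$. Let $\Pi$ project onto the eigenvectors with $\lambda_k\le s_k$, and put $\psi'=\Pi\psi$. Then $\norm{\psi-\psi'}^2=\sum_{\lambda_k>s_k}\lambda_k$. Applying $T'\le\nu\,\Pi\cP(T)$ to one of the two factors $T'$ gives
\begin{align}
Q_2(T'\|S)=\tr T'S^{-\frac12}T'S^{-\frac12}\le\nu\tr T\,\Pi\cP(T)S^{-1}=\nu\sum_{\lambda_k\le s_k}\frac{\lambda_k^2}{s_k}\,.
\end{align}
By the Cauchy-Schwarz inequality, the left-hand side of the claim is at most
\begin{align}
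(9+\nu)\sum_k\lambda_k\min\{1,\lambda_k/s_k\}\le10\,\nu\sum_k\lambda_k^\alpha s_k^{1-\alpha}=10\,\nu\,Q_\alpha(\cP(T)\|S)\,.
\end{align}
Finally, $Q_\alpha(\cP(T)\|S)\le Q_\alpha(T\|S)$ because pinching contracts Schatten norms.
\end{proof}

\subsection{The achievable exponent}

\begin{theorem}\label{thm_ach}
For every source $\rho_{ABC}$ and every $r\ge0$ we have $\underline E_\rho(r)\ge\cE(r)$.
\end{theorem}

As $\alpha,\beta\to1$, the sum $f_A(\alpha,\sigma)+f_B(\beta,\sigma^{-1})$ tends to $I(\rho)$. So $\cE(r)$ is non-negative, and it is positive for $r>I(\rho)$. The theorem follows from a one-shot bound. Its two terms are close relatives of the bounds for convex splitting in~\cite{LY24} and for packing problems in~\cite{CL25}.

\begin{proposition}\label{prop_oneshot}
Let $\sigma$ be a positive definite state on $C$, let $M,L$ be positive integers, and let $\alpha,\beta\in(1,2]$. Suppose that $\rho_{RB}\otimes\sigma$ and $\rho_{RA}\otimes\sigma^{-1}$ each have at most $\nu$ distinct eigenvalues. Then
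\begin{align}
\varepsilon(\rho,M)\le20\,\nu\Big((ML)^{1-\alpha}Q_\alpha(\rho_{RBC}\|\rho_{RB}\otimes\sigma)+L^{\beta-1}Q_\beta(\rho_{RAC}\|\rho_{RA}\otimes\sigma^{-1})\Big)\,.
\end{align}
For $L=1$ the second term can be omitted.
\end{proposition}

\begin{proof}
Let $N=ML$ and $\sigma=\sum_c\sigma_c\ket c\!\bra c$. The parties share $N$ copies of $\ket\sigma=\sum_c\sqrt{\sigma_c}\ket c\ket c$ on systems $D_jC_j$, where Alice holds $D_j$ and Bob holds $C_j$. Define
\begin{align}
\psi_j:=\psi_{RABC_j}\otimes\ket0_{D_j}\otimes\bigotimes_{k\neq j}\ket\sigma_{D_kC_k}\qquad\text{and}\qquad\Phi:=\frac1{\sqrt N}\sum_{j=1}^N\ket j_J\otimes\psi_j\,,
\end{align}
where $J$ belongs to Alice. Divide the indices into $M$ groups $G_m$ of size $L$, and set
\begin{align}
\Phi_m:=\frac1{\sqrt L}\sum_{j\in G_m}\ket j_J\otimes\psi_j\qquad\text{and}\qquad\Phi_m':=\frac1{\sqrt L}\sum_{j\in G_m}\ket j_J\ket j_{J'}\otimes\psi_j\,,
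\end{align}
where $J'$ belongs to Bob. Let $\eta_A$ be the Bures distance between the marginals of $\Phi$ and of the initial state on $RBC_1\cdots C_N$. Let $\eta_B$ be the Bures distance between the marginals of $\Phi_m$ and $\Phi_m'$ on $RAJD_1\cdots D_N$. It does not depend on $m$, and it vanishes for $L=1$.

By Uhlmann's theorem, Alice has an isometry that brings the initial state within distance $\eta_A$ of $\Phi$, tensored with a fixed ancilla. She applies it, measures to which group $J$ belongs, and sends the result $m$. Bob applies an isometry that brings $\Phi_m$ within distance $\eta_B$ of $\Phi_m'$. He then reads $j$ from $J'$ and outputs $BC_j$. On $\Phi'_m$ this last step produces $\psi$ exactly, so
\begin{align}\label{eq_eta}
\varepsilon(\rho,M)\le(\eta_A+\eta_B)^2\le2\eta_A^2+2\eta_B^2\,.
\end{align}
We bound both distances after replacing $\psi$ by another vector $\psi'$, whose marginals we denote by $\rho'$. This replacement moves each of $\Phi$, $\Phi_m$ and $\Phi_m'$ by exactly $\norm{\psi-\psi'}$.

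For $\eta_A$, assume that $\rho'_{RB}$ is supported in the support of $\rho_{RB}$. We use Lemma~\ref{lem_bures} with
\begin{align}
S=\rho_{RB}\otimes\sigma^{\otimes N},\qquad T_0=\rho'_{RB}\otimes\sigma^{\otimes N},\qquad T=\frac1N\sum_j\rho'_{RBC_j}\otimes\bigotimes_{k\ne j}\sigma_{C_k}\,.
\end{align}
The operator $\rho'_{RBC}-\rho'_{RB}\otimes\sigma$ has vanishing partial trace over $C$. Hence the $N$ operators $\rho'_{RBC_j}\otimes\bigotimes_{k\ne j}\sigma_{C_k}-T_0$ are orthogonal to each other and to $T_0$ for the inner product $\tr S^{-1/2}X^\dagger S^{-1/2}Y$. Each has squared norm at most $Q_2(\rho'_{RBC}\|\rho_{RB}\otimes\sigma)$. With the triangle inequality we obtain
\begin{align}\label{eq_etaA}
\eta_A\le3\norm{\psi-\psi'}+Q_2(\rho'_{RBC}\|N\rho_{RB}\otimes\sigma)^{\frac12}\,.
\end{align}

For $\eta_B$, assume that $\rho'_{RA}$ is supported in the support of $\rho_{RA}$. Let $T$ be the marginal of $\Phi_m$ built from $\psi'$. Let $T_0$ be its part that is diagonal in $J$, which is the marginal of $\Phi_m'$ built from $\psi'$. Let
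\begin{align}
S=\frac1L\sum_{j\in G_m}\ket j\!\bra j\otimes\rho_{RA}\otimes\ket0\!\bra0_{D_j}\otimes\bigotimes_{l\ne j}\sigma_{D_l}
\end{align}
be the marginal of $\Phi'_m$ built from $\psi$. For $j\neq k$ the $(j,k)$ block of $T$ is
\begin{align}
\frac1L\sum_{c,c'}\sqrt{\sigma_c\sigma_{c'}}\;\bra c\rho'_{RAC}\ket{c'}\otimes\ket0\!\bra c_{D_j}\otimes\ket{c'}\!\bra0_{D_k}\otimes\bigotimes_{l\neq j,k}\sigma_{D_l}\,.
\end{align}
After multiplication by $S^{-1/4}$ on both sides, its squared $2$-norm is
\begin{align}
\frac1L\sum_{c,c'}\sqrt{\sigma_c\sigma_{c'}}\,\big\lVert\rho_{RA}^{-\frac14}\bra c\rho'_{RAC}\ket{c'}\rho_{RA}^{-\frac14}\big\rVert_2^2=\frac1L\,Q_2(\rho'_{RAC}\|\rho_{RA}\otimes\sigma^{-1})\,.
\end{align}
There are fewer than $L^2$ such blocks, so Lemma~\ref{lem_bures} gives
\begin{align}\label{eq_etaB}
\eta_B\le3\norm{\psi-\psi'}+Q_2(\rho'_{RAC}\|L^{-1}\rho_{RA}\otimes\sigma^{-1})^{\frac12}\,.
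\end{align}
Now choose $\psi'$ separately in~\eqref{eq_etaA} and~\eqref{eq_etaB} by Lemma~\ref{lem_pinch}, working on the support of the second argument of $Q_2$, and insert the results into~\eqref{eq_eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ach}]
Fix $\sigma,\alpha,\beta$ for which the quotient $e$ in~\eqref{eq_main} is positive. It is unchanged by rescaling $\sigma$, so let $\tr\sigma=1$. Put $\ell=-f_B(\beta,\sigma^{-1})-e/(\beta-1)$, so that $r+\ell-f_A(\alpha,\sigma)=e/(\alpha-1)$. Apply Proposition~\ref{prop_oneshot} to $\rho^{\otimes n}$ and $\sigma^{\otimes n}$, with $M=\lfloor \exp(nr)\rfloor$ and $L=\max\{1,\lfloor \exp(n\ell)\rfloor\}$. Then $ML\ge\frac14\exp(n(r+\ell))$, and either $L=1$ or $L\le \exp(n\ell)$. By~\eqref{eq_dual} and the multiplicativity of $Q_\alpha$, the error is at most $100\,\nu \exp(-ne)$, where $\nu$ is polynomial in $n$.
\end{proof}

\section{Converse via maximal correlation}\label{sec_conv}

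The code above fixes in advance how the rate is divided between Alice's step and Bob's step. We now show that, for the sources defined in Section~\ref{sec_sym}, no code can gain by adapting this division to the side information.

\subsection{A normal form for codes}

Let $\rho_{ABC}$ be positive definite. We equip the linear maps $ABC\to AB$ with the inner product $\langle Z,Z'\rangle=\tr\rho Z^\dagger Z'$, and in this section $\norm{\cdot}$ denotes its norm. This Hilbert space has the subspaces
\begin{align}
\cA=\{X\otimes\id_B\}\,,\qquad\cB=\{\id_A\otimes Y\}\,,\qquad\cC=\{\id_{AB}\otimes\bra w\}\,,
\end{align}
where $X:AC\to A$, $Y:BC\to B$ and $w\in C$. We omit the identity factors from now on. For $\rho^{\otimes n}$ all these spaces are replaced by their tensor powers.

\begin{lemma}\label{lem_normal}
For any code with $M$ messages and error $\varepsilon<1$ there are finitely many $X_i\in\cA$, $Y_i\in\cB$ and $t_i>0$ with $\sum_i\langle Y_i,X_i\rangle=\sqrt{1-\varepsilon}$ and
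\begin{align}\label{eq_normal}
\sum_iX_i^\dagger X_i\le\id\,,\qquad\sum_iY_i^\dagger Y_i\le\id\,,\qquad\sum_it_iX_iX_i^\dagger\le\id\,,\qquad\sum_it_i^{-1}Y_iY_i^\dagger\le M\,\id\,.
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app_normal}. Weighted row and column conditions of this kind come from the operator space Grothendieck inequality, where the weights also arise as ratios of Schmidt coefficients~\cite{RV14}. Related Haagerup norm conditions appear in~\cite{CJPP15,GBT26}.

The next lemma says that $X_i$ and $Y_i$ can agree only by acting on $C$ alone. It adapts Witsenhausen's tensorization of maximal correlation~\cite{Witsenhausen75} (see~\cite{Beigi13} for a quantum version).

\begin{lemma}\label{lem_rigid}
There is a constant $K\ge2$, depending on $\rho$ but not on $n$, such that for the normal form of any code for $\rho^{\otimes n}$ there are $W_i\in\cC^{\otimes n}$ with
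\begin{align}\label{eq_rigid}
\sum_i\norm{X_i-W_i}^2+\norm{Y_i-W_i}^2\le K\varepsilon\,.
\end{align}
\end{lemma}

\begin{proof}
We have $\cA\cap\cB=\cC$, because $X\ket c\otimes\id_B=\id_A\otimes Y\ket c$ forces both sides to be multiples of the identity. The orthogonal projections therefore satisfy $P_\cA P_\cB=\id_\cC\oplus T$, where $T$ has operator norm $\kappa<1$. Consequently $(P_\cA P_\cB)^{\otimes n}-P_\cC^{\otimes n}$ has operator norm at most $\kappa$ for every $n$.

Write $P=P_\cC^{\otimes n}$, and put $W_i=PX_i$, $X_i'=X_i-PX_i$ and $Y_i'=Y_i-PY_i$. Then $|\langle X_i',Y_i'\rangle|\le\kappa\norm{X_i'}\norm{Y_i'}$, and so
\begin{align}
\norm{X_i-Y_i}^2&\ge\norm{P(X_i-Y_i)}^2+(1-\kappa)\big(\norm{X_i'}^2+\norm{Y_i'}^2\big)\\
&\ge(1-\kappa)\big(\norm{X_i-W_i}^2+\norm{Y_i-W_i}^2\big)\,.
\end{align}
Lemma~\ref{lem_normal} gives $\sum_i\norm{X_i-Y_i}^2\le2-2\sqrt{1-\varepsilon}\le2\varepsilon$. We may thus take $K=2/(1-\kappa)$.
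\end{proof}

\subsection{Symmetric sources}\label{sec_sym}

We call a positive definite $\rho_{ABC}$ \emph{symmetric} if there are an orthogonal decomposition $C=\bigoplus_xC_x$, with projections $\Pi_x$, and a set of triples of unitaries $(u_A,u_B,u_C)$ such that
\begin{enumerate}
\item[(i)] $\rho_{ABC}$ commutes with every $\Pi_x$ and every $u_A\otimes u_B\otimes u_C$;
\item[(ii)] each $C_x$ is an invariant and irreducible subspace for the unitaries $u_C$.
\end{enumerate}
If $C$ is classical, we take one-dimensional blocks and only the trivial triple. For Werner states we take a single block and all triples $(u,u,u)$. We stress that the code must preserve the purification $\psi$ even when the source is classical.

An operator on $A$ is called \emph{invariant} if it commutes with all $u_A$. Let $p_x=\tr\rho_C\Pi_x$ and $\Gamma_x(s)=\tr_C(\Pi_x\rho_{AC}^{1-s})$, which is invariant and positive definite. For an invariant state $\gamma>0$ define
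\begin{align}
\Lambda^\gamma_x(s):=\log\frac{\tr\gamma^s\,\Gamma_x(s)}{p_x}\,,\qquad s\in\R\,.
\end{align}
Expanding $\gamma$ and $\rho_{AC}$ in their eigenbases shows that $\Lambda_x^\gamma$ is the cumulant generating function of a random variable $\xi_x$ with finitely many values. This is the construction of Nussbaum and Szko{\l}a~\cite{NS09}. On $\cA$ we also consider the relative modular operator $\Delta X=\gamma X\rho_{AC}^{-1}$. It is positive definite, since
\begin{align}\label{eq_modular}
\langle X,\Delta X'\rangle=\tr X^\dagger\gamma X'\,.
\end{align}
The same definitions apply with $B$ in place of $A$.

\begin{lemma}\label{lem_law}
For $W\in\cC^{\otimes n}$ and $z\in\R$, the spectral projections of $\log\Delta^{\otimes n}$ satisfy
\begin{align}
\big\lVert\mathbf 1\{\log\Delta^{\otimes n}\ge z\}\,W\big\rVert^2=\sum_{x^n}\norm{W\Pi_{x^n}}^2\;\Pr[\xi_{x_1}+\dots+\xi_{x_n}\ge z]\,,
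\end{align}
where $\Pi_{x^n}=\bigotimes_k\Pi_{x_k}$ and the $n$ summands are independent.
\end{lemma}

\begin{proof}
The operator $\tr_A(\gamma^s\rho_{AC}^{1-s})$ commutes with all $\Pi_x$ and $u_C$. By Schur's lemma it equals $\sum_x\exp(\Lambda^\gamma_x(s))\,p_x\Pi_x/|C_x|$, and the case $s=0$ gives $\rho_C$. For $W=\bra w$ it follows that
\begin{align}
\langle W,(\Delta^{\otimes n})^sW\rangle=\bra w\big(\tr_A\gamma^s\rho_{AC}^{1-s}\big)^{\otimes n}\ket w=\sum_{x^n}\norm{W\Pi_{x^n}}^2\prod_{k=1}^n\exp\big(\Lambda^\gamma_{x_k}(s)\big)
\end{align}
for all real $s$. A finitely supported measure is determined by its Laplace transform.
\end{proof}

Let $\cE^*(r)$ be the supremum in~\eqref{eq_main}, but taken over all $\alpha,\beta>1$ and only over $\sigma$ in the span of the $\Pi_x$. The last ingredient is a dual description of $\cE^*$, which we prove in Appendix~\ref{app_minimax}.

\begin{lemma}\label{lem_minimax}
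Let $\rho$ be symmetric, $0\le r<2\log|C|$ and $e>\cE^*(r)$. There are a distribution $q$, invariant states $\gamma_A,\gamma_B>0$ and numbers $s_A,s_B\in[0,1]$ with the following property. Put
\begin{align}\label{eq_ey}
\Lambda_A=\sum_xq_x\Lambda_x^{\gamma_A}\,,\qquad e_A=D(q\|p)+s_A\Lambda_A'(s_A)-\Lambda_A(s_A)\,,\qquad y_A=\Lambda_A'(s_A)-e_A\,,
\end{align}
and likewise for $B$. Then $D(q\|p)\le e$, $e_A\le e$, $e_B\le e$ and $y_A+y_B>r$.
\end{lemma}

\subsection{The converse and the exact exponent}

\begin{theorem}\label{thm_conv}
Let $\rho_{ABC}$ be symmetric and $0\le r<2\log|C|$. Then $\overline E_\rho(r)\le\cE^*(r)$.
\end{theorem}

The restriction on $r$ is natural, since teleportation has zero error at higher rates.

\begin{proof}
Fix $e>\cE^*(r)$ and take the objects from Lemma~\ref{lem_minimax}. Choose $\eta>0$ with $r\le y_A+y_B-4\eta$, and put $y=y_A-2\eta$. Consider any code for $\rho^{\otimes n}$ with $M\le\exp(nr)$ messages and error $\varepsilon<1$. Let $X_i,Y_i,t_i,W_i$ be as in Lemmas~\ref{lem_normal} and~\ref{lem_rigid}. All $o(1)$ terms below are independent of the code.

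Choose types $q_n\to q$, and let $\Pi$ be the sum of $\Pi_{x^n}$ over the sequences of type $q_n$. Then
\begin{align}
\pi_n:=\tr\rho^{\otimes n}\Pi=\exp\big(-n(D(q\|p)+o(1))\big)\,.
\end{align}
Since $\Pi$ commutes with $\rho^{\otimes n}$, the map $Z\mapsto Z\Pi$ is an orthogonal projection. Lemma~\ref{lem_normal} and the Cauchy-Schwarz inequality give $\sum_i\norm{X_i}^2\ge1-\varepsilon$, and~\eqref{eq_normal} gives $\sum_i\norm{X_i(\id-\Pi)}^2\le1-\pi_n$. Therefore $\sum_i\norm{X_i\Pi}^2\ge\pi_n-\varepsilon$, and by~\eqref{eq_rigid}
\begin{align}
\sum_i\norm{W_i\Pi}^2\ge\frac{\pi_n}2-(K+1)\varepsilon\,.
\end{align}
If $(K+1)\varepsilon\ge\pi_n/4$, then $\varepsilon\ge\exp(-n(e+o(1)))$. Otherwise one of the sums
\begin{align}
m_A=\sum_{i:\,\log t_i\ge-ny}\norm{W_i\Pi}^2\qquad\text{and}\qquad m_B=\sum_{i:\,\log t_i<-ny}\norm{W_i\Pi}^2
\end{align}
is at least $\pi_n/8$.

Suppose that $m_A\ge\pi_n/8$. Let $\Delta_A$ be the modular operator of $\gamma_A$, and put $H_i=\exp(-n(e_A+\eta))\,t_i\,\Delta_A^{\otimes n}$. Since $\mathbf 1\{H_i\ge1\}\le H_i$, we find from~\eqref{eq_normal}, \eqref{eq_rigid} and~\eqref{eq_modular} that
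\begin{align}\label{eq_upper}
\sum_i\norm{\mathbf 1\{H_i\ge1\}W_i}^2\le2\sum_i\norm{W_i-X_i}^2+2\sum_i\langle X_i,H_iX_i\rangle\le2K\varepsilon+2\exp(-n(e_A+\eta))\,.
\end{align}
For the indices in $m_A$, the projection $\mathbf 1\{H_i\ge1\}$ dominates $\mathbf 1\{\log\Delta_A^{\otimes n}\ge nz\}$, where $z=e_A+\eta+y=\Lambda_A'(s_A)-\eta$. By Lemma~\ref{lem_law}, the left-hand side of~\eqref{eq_upper} is thus at least $m_A\Pr[S_n\ge nz]$, where $S_n=\sum_k\xi_{x_k}$ for a sequence of type $q_n$.

The functions $\frac1n\log\mathbb E\exp(sS_n)$ converge to $\Lambda_A(s)$, which is finite and differentiable on $\R$. The G\"artner-Ellis theorem~\cite[Theorem~2.3.6]{DZ98}, applied to the open set $(z,\infty)$ containing $\Lambda_A'(s_A)$, yields
\begin{align}
\Pr[S_n\ge nz]\ge\exp\big(-n(s_A\Lambda_A'(s_A)-\Lambda_A(s_A)+o(1))\big)\,.
\end{align}
So the left-hand side of~\eqref{eq_upper} is at least $\exp(-n(e_A+o(1)))$. As $\eta>0$, this forces $\varepsilon\ge\exp(-n(e_A+o(1)))$.

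If $m_B\geq\pi_n/8$, we use $H_i=\exp(-n(e_B+\eta))(Mt_i)^{-1}\Delta_B^{\otimes n}$ on $\cB^{\otimes n}$, together with the last inequality in~\eqref{eq_normal}. For the indices in $m_B$ we have $\log(Mt_i)\le n(r-y)\le n(y_B-2\eta)$. The same argument then gives $\varepsilon\ge\exp(-n(e_B+o(1)))$. In all cases $\varepsilon\geq\exp(-n(e+o(1)))$, as required.
\end{proof}

Theorems~\ref{thm_ach} and~\ref{thm_conv} match whenever orders above two are not needed in $\cE^*(r)$. To give an explicit range of such rates, let $\Lambda^0_A=\sum_xp_x\Lambda_x^{\rho_A}$ and $\Lambda_B^0=\sum_xp_x\Lambda_x^{\rho_B}$, and set
\begin{align}
r_c:=\min\big\{2\Lambda_A^0(\tfrac12)+H(C|B),\ H(C|A)+2\Lambda^0_B(\tfrac12)\big\}\,.
\end{align}

\begin{corollary}[Reliability function]\label{cor_exact}
Let $\rho_{ABC}$ be symmetric, and suppose that neither $\rho_{AC}$ nor $\rho_{BC}$ is a product state. Then $r_c>I(\rho)$ and
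\begin{align}
E_\rho(r)=\cE(r)=\cE^*(r)\qquad\text{for all }r\in[I(\rho),r_c]\,.
\end{align}
\end{corollary}

\begin{proof}
Direct computation gives $\Lambda^0_A(0)=0$, $(\Lambda_A^0)'(0)=H(C|A)$ and $\Lambda_A^0(1)=H(C)>H(C|A)$. So $\Lambda_A^0$ is not affine. Being a positive combination of cumulant generating functions, it is strictly convex, and $\Lambda_A^0(s)/s$ increases strictly from $H(C|A)$ to $H(C)$ on $(0,1]$. The same holds for $B$. Hence $I(\rho)<r_c<2\log|C|$.

Let $\sigma=\sum_x\exp(-h_x)\Pi_x$, $s=1-1/\alpha$ and $s'=1-1/\beta$. H\"older's inequality against $\rho_A^s$ and the concavity of the logarithm give
\begin{align}
sf_A(\alpha,\sigma)\ge\log\sum_xp_x\exp\big(sh_x+\Lambda_x^{\rho_A}(s)\big)\ge s\sum_xp_xh_x+\Lambda_A^0(s)\,.
\end{align}
Together with the same bound for $B$, this shows $f_A(\alpha,\sigma)+f_B(\beta,\sigma^{-1})\ge\Lambda_A^0(s)/s+\Lambda_B^0(s')/s'$. The right-hand side is at least $r_c$ if $\alpha>2$ or $\beta>2$. For $r\le r_c$ such orders contribute nothing positive to $\cE^*(r)$, so $\cE^*(r)\le\cE(r)$. Theorems~\ref{thm_ach} and~\ref{thm_conv} now give the claim.
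\end{proof}

\section{An application: R\'enyi conditional mutual informations}\label{sec_app}

Fix $\delta_1,\delta_2\in(0,\frac12)$. Let $C$ be a uniform bit, and obtain $A$ and $B$ from $C$ by independent flips with probabilities $\delta_1$ and $\delta_2$. Let $\rho$ be the corresponding diagonal state on three qubits, and let $\bar\rho$ be the same state with $A$ and $B$ exchanged. Both have the threshold $I=h(\delta_1)+h(\delta_2)$, where $h$ is the binary entropy. We write
\begin{align}
v_k=\delta_k(1-\delta_k)\Big(\log\frac{1-\delta_k}{\delta_k}\Big)^2>0\,.
\end{align}

\begin{proposition}\label{prop_example}
For small $t>0$ the following reliability functions exist, and $E_\rho(I+t)=E_{\bar\rho}(I+t)$. As $t\searrow0$,
\begin{align}
E_\rho(I+t)&\sim\frac{t^2}{2(\sqrt{v_1}+\sqrt{v_2})^2}\,,\\
E_{\rho\otimes\rho}(2I+2t)&\sim\frac{t^2}{(\sqrt{v_1}+\sqrt{v_2})^2}\,,\\
E_{\rho\otimes\bar\rho}(2I+2t)&\sim\frac{t^2}{2(v_1+v_2)}\,.
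\end{align}
\end{proposition}

\begin{proof}
The states $\rho$ and $\bar\rho$ are positive definite. They commute with the simultaneous bit flip of $A$, $B$ and $C$ and with the phase flip of $C$. These operations act irreducibly on $C$, so both states are symmetric with a single block. The same is true of their tensor products, using the operations on each factor separately. Hence Corollary~\ref{cor_exact} applies to all four sources, and we may take $\sigma=\id$.

For $\rho$, definition~\eqref{eq_f} gives $f_A(\alpha,\id)=h_{1/\alpha}(\delta_1)$ and $f_B(\beta,\id)=h_{1/\beta}(\delta_2)$, where $h_\theta$ is the binary R\'enyi entropy. For $\bar\rho$ the two functions are exchanged, which proves $E_\rho=E_{\bar\rho}$ near $I$. For tensor products they add. The function $\lambda\mapsto h_{1/(1+\lambda)}(\delta_k)$ is strictly increasing and equals $h(\delta_k)+\frac12\lambda v_k+O(\lambda^2)$. So in each case
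\begin{align}\label{eq_expand}
f_A(1+\lambda,\id)=H(C|A)+\tfrac12\lambda V_A+O(\lambda^2)\,,\qquad f_B(1+\mu,\id)=H(C|B)+\tfrac12\mu V_B+O(\mu^2)\,,
\end{align}
where $(V_A,V_B)$ is $(v_1,v_2)$ for $\rho$, $(2v_1,2v_2)$ for $\rho\otimes\rho$, and $(v_1+v_2,v_1+v_2)$ for $\rho\otimes\bar\rho$.

Let the rate exceed the threshold by $\tau$. Since $\min_{\lambda>0}(e/\lambda+\frac12\lambda V)=\sqrt{2eV}$, we have
\begin{align}\label{eq_quadratic}
\sup_{\lambda,\mu>0}\frac{\tau-\frac12\lambda V_A-\frac12\mu V_B}{1/\lambda+1/\mu}=\frac{\tau^2}{2(\sqrt{V_A}+\sqrt{V_B})^2}\,,
\end{align}
attained at $\lambda,\mu=O(\tau)$. By strict monotonicity, a positive numerator in~\eqref{eq_main} forces $\lambda,\mu\to0$ as $\tau\to0$. The remainders in~\eqref{eq_expand} therefore change $V_A$ and $V_B$ only by factors $1+o(1)$. Taking $\tau=t$ and $\tau=2t$ gives the claim.
\end{proof}

We note that
\begin{align}\label{eq_ratio}
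\lim_{t\searrow0}\frac{E_{\rho\otimes\rho}(2I+2t)}{E_{\rho\otimes\bar\rho}(2I+2t)}=\frac{2(v_1+v_2)}{(\sqrt{v_1}+\sqrt{v_2})^2}\,.
\end{align}
This exceeds one whenever $v_1\ne v_2$, and it tends to two as $\delta_2\to\frac12$ with $\delta_1$ fixed. We can now state the result on R\'enyi conditional mutual informations. Its first part assumes nothing about the form of the formula, and its second part assumes nothing about duality.

\begin{theorem}\label{thm_nogo}
Let $v_1\neq v_2$, and let $\{J_\theta\}_{\theta\in\Theta}$ be any family of real-valued functions of the source.
\begin{enumerate}
\item[(i)] Suppose that each $J_\theta$ is additive under tensor products and invariant under exchanging $A$ and $B$. Then $J_\theta(\rho\otimes\rho)=J_\theta(\rho\otimes\bar\rho)$ for all $\theta$, although~\eqref{eq_gap} holds at all rates slightly above $2I$.
\item[(ii)] Let $c:\Theta\to\R$ be injective. Suppose that, for each $\omega\in\{\rho,\bar\rho,\rho\otimes\bar\rho\}$ and all $r$ slightly above $I(\omega)$,
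\begin{align}\label{eq_legendre}
E_\omega(r)=\max_{\theta\in\Theta}\,c(\theta)\big(r-J_\theta(\omega)\big)\,.
\end{align}
Then $J_\theta(\rho\otimes\bar\rho)>J_\theta(\rho)+J_\theta(\bar\rho)$ for some $\theta$. In particular,~\eqref{eq_standard} fails for every additive or subadditive family.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(i) follows from~\eqref{eq_ratio}. For part~(ii), note that $E_\rho=E_{\bar\rho}$ is convex on an interval starting at $I$, being a supremum of affine functions. It is therefore differentiable almost everywhere on that interval. By Proposition~\ref{prop_example} we can choose a point of differentiability $r>I$ so close to $I$ that $E_{\rho\otimes\bar\rho}(2r)<2E_\rho(r)$.

A maximizer $\theta$ in~\eqref{eq_legendre} at $r$ defines a supporting line, so $c(\theta)=E_\rho'(r)>0$. As $c$ is injective, $\rho$ and $\bar\rho$ have the same maximizer. Hence
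\begin{align}
c(\theta)\big(2r-J_\theta(\rho\otimes\bar\rho)\big)\le E_{\rho\otimes\bar\rho}(2r)<E_\rho(r)+E_{\bar\rho}(r)=c(\theta)\big(2r-J_\theta(\rho)-J_\theta(\bar\rho)\big)\,,
\end{align}
which is the claim.
\end{proof}

Additivity and duality are properties (iii) and (v) of~\cite[Theorem~1.1]{GBT26}. Thus no extension of that family to orders above one that keeps these two properties can determine the error exponent of the standard task.

\section{Discussion}

The threshold of state redistribution depends only on the sum $H(C|A)+H(C|B)$. The error exponent sees the two terms separately, and~\eqref{eq_quadratic} shows that their standard deviations add rather than their variances. We interpret Lemma~\ref{lem_rigid} as the reason. To offset a fluctuation on Alice's side against one on Bob's side, the parties would have to agree coherently on its size, and a full-rank source does not let them do so reliably.

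Several questions remain open. We have not determined the reliability function for sources without the symmetry of Section~\ref{sec_sym}, and we do not claim that~\eqref{eq_main} is optimal for them. Lemmas~\ref{lem_normal} and~\ref{lem_rigid} hold for all positive definite sources, but Lemma~\ref{lem_law} does not. At high rates our two bounds need not coincide. Finally, our converse uses that communication goes in one direction only. It says nothing about the error exponent in the non-signalling model with free backward communication of~\cite{GBT26}.

\appendix

\section{Proof of Lemma~\ref{lem_bures}}\label{app_bures}

We work on the support of $S$. Choose $Z$ with $ZZ^\dagger=T_0$ such that $G=Z-S^{1/2}$ satisfies $\norm G_2=\dist(T_0,S)$. Let $H$ be the Hermitian solution of $HS^{1/2}+S^{1/2}H=T-T_0$. In an eigenbasis of $S$ its entries are $(T-T_0)_{jk}/(\sqrt{s_j}+\sqrt{s_k})$. The inequality of arithmetic and geometric means gives
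\begin{align}
2\norm H_2\le\norm{S^{-\frac14}(T-T_0)S^{-\frac14}}_2\,.
\end{align}
Now put $T_1=(Z+H)(Z+H)^\dagger=T+HG^\dagger+GH+H^2$. Then $\dist(T_1,S)\le\norm{G}_2+\norm H_2$. The Powers-St{\o}rmer inequality $\norm{T^{1/2}-T_1^{1/2}}_2^2\le\norm{T-T_1}_1$~\cite{PS70} gives
\begin{align}
\dist(T,T_1)^2\le2\norm G_2\norm H_2+\norm H_2^2\le(\norm G_2+\norm H_2)^2\,.
\end{align}
By the triangle inequality, $\dist(T,S)\le2\norm G_2+2\norm H_2$. \qed

\section{Proof of Lemma~\ref{lem_normal}}\label{app_normal}

By giving Alice a purification we may assume that the shared state is $\phi=\sum_l\sqrt{\phi_l}\ket l\ket l$ with all $\phi_l>0$. Dilate Alice's instrument to operators $U_m:ACK_A\to AF_A$ with $\sum_mU_m^\dagger U_m=\id$. Dilate Bob's channels to isometries $V_m:BK_B\to BCF_B$. The vectors
\begin{align}
\chi_m=\bra\psi(U_m\otimes V_m)\ket{\psi\otimes\phi}\in F_AF_B
\end{align}
satisfy $\sum_m\langle\chi_m|\chi_m\rangle=1-\varepsilon$. Take Schmidt decompositions $\chi_m=\sqrt{1-\varepsilon}\sum_k\sqrt{\mu_{mk}}\ket{a_{mk}}\ket{b_{mk}}$, where $\mu_{mk}>0$ and $\sum_{m,k}\mu_{mk}=1$. For $i=(m,k,l)$ define
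\begin{align}
X_i=\sqrt{\phi_l}\,\bra{a_{mk}}U_m\ket l\,,\qquad Y_i=\sqrt{\mu_{mk}}\,\bra lV_m^\dagger\ket{b_{mk}}\,,\qquad t_i=\frac{\mu_{mk}}{\phi_l}\,.
\end{align}
Then $\sum_i\langle Y_i,X_i\rangle=\sum_i\bra\psi Y_i^\dagger X_i\ket\psi=\sum_m\langle\chi_m|\chi_m\rangle/\sqrt{1-\varepsilon}=\sqrt{1-\varepsilon}$. For fixed $m$, the Schmidt vectors are orthonormal and $U_m$ and $V_m$ are contractions. Hence
\begin{align}
\sum_iX_i^\dagger X_i&\le\sum_{m,l}\phi_l\bra lU_m^\dagger U_m\ket l=\id\,,&
\sum_it_iX_iX_i^\dagger&\le\sum_{m,k}\mu_{mk}\bra{a_{mk}}U_mU_m^\dagger\ket{a_{mk}}\le\id\,,\\
\sum_it_i^{-1}Y_iY_i^\dagger&\le\sum_{m,l}\phi_l\bra lV_m^\dagger V_m\ket l=M\,\id\,,&
\sum_iY_i^\dagger Y_i&\le\sum_{m,k}\mu_{mk}\bra{b_{mk}}V_mV_m^\dagger\ket{b_{mk}}\le\id\,.
\end{align}
These are the four inequalities in~\eqref{eq_normal}. \qed

\section{Proof of Lemma~\ref{lem_minimax}}\label{app_minimax}

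We use Sion's theorem~\cite{Sion58} in the following form. If a real function on a product of convex sets is continuous and concave in the first variable and continuous and convex in the second, and the first set is compact, then the supremum and the infimum can be exchanged. Throughout, $s=1-1/\alpha$ and $s'=1-1/\beta$ range over $(0,1)$, and $\sigma=\sum_x\exp(-h_x)\Pi_x$.

\paragraph{Step 1: a concave function of the type.}
For a distribution $q$ define
\begin{align}
g_A(s,q):=H(q)+\max_\gamma\sum_xq_x\log\tr\gamma^s\Gamma_x(s)=\max_\gamma\sum_xq_x\Lambda_x^\gamma(s)-D(q\|p)\,,
\end{align}
where $\gamma$ ranges over all invariant states, including singular ones. This function is continuous in $q$. For invariant $N>0$, H\"older's inequality gives $\norm N_\alpha=\max_\gamma\tr\gamma^sN$, with the invariant maximizer $\gamma\propto N^\alpha$. By the Gibbs variational principle, for every real vector $\lambda$,
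\begin{align}\label{eq_gibbs}
\max_q\big(g_A(s,q)+\lambda\cdot q\big)=\log\Big\lVert\sum_x\exp(\lambda_x)\Gamma_x(s)\Big\rVert_\alpha\,.
\end{align}
For $\lambda=sh$ the right-hand side is $sf_A(\alpha,\sigma)$.

We claim that $g_A(s,\cdot)$ is concave. The argument is the usual optimality condition for the Augustin mean (see, e.g.,~\cite{MO21}). Fix $q$ with positive entries. The operator $G=\gamma^s$ of an optimal $\gamma$ maximizes $\sum_xq_x\log\tr G\,\Gamma_x(s)$ over the convex set of invariant $G\ge0$ with $\norm G_{1/s}\le1$. Define $\lambda$ by $\exp(\lambda_x)=q_x/\tr G\,\Gamma_x(s)$. Differentiating towards another element $G'$ of this set gives $\tr G'\sum_x\exp(\lambda_x)\Gamma_x(s)\le1$. So the right-hand side of~\eqref{eq_gibbs} is at most zero, while $g_A(s,q)+\lambda\cdot q=0$. Thus $g_A(s,\cdot)$ has an affine majorant that touches it at $q$. This proves concavity in the interior of the simplex, and continuity extends it to the boundary. The same holds for $g_B$.

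\paragraph{Step 2: a strict inequality.}
Let
\begin{align}\label{eq_R}
R:=\inf_{h,\alpha,\beta}\Big(\frac e{\alpha-1}+\frac e{\beta-1}+f_A(\alpha,\sigma)+f_B(\beta,\sigma^{-1})\Big)\,.
\end{align}
We claim that $R>r$. By the definition of $\cE^*$, the expression in~\eqref{eq_R} is at least $r+(e-\cE^*(r))(\frac1{\alpha-1}+\frac1{\beta-1})$. So if $R\le r$, then $\alpha,\beta\to\infty$ along a minimizing sequence. By~\eqref{eq_gibbs},
\begin{align}
f_A(\alpha,\sigma)+f_B(\beta,\sigma^{-1})\ge\frac{g_A(s,q)}s+\frac{g_B(s',q)}{s'}
\end{align}
for every $q$ and $h$. Take $q_x=|C_x|/|C|$ and bound $g_A$ and $g_B$ from below using maximally mixed states. Since $\Gamma_x(1)=|C_x|\,\id$, the lower limit of the right-hand side as $s,s'\to1$ is at least $2\log|C|>r$. This contradicts $R\leq r$.

\paragraph{Step 3: exchanging the optimizations.}
Put
\begin{align}
\varphi_A(s;q,\gamma):=\frac1s\Big((1-s)e-D(q\|p)+\sum_xq_x\Lambda_x^\gamma(s)\Big)\,,
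\end{align}
and define $\varphi_B$ likewise. By~\eqref{eq_gibbs}, the sum $f_A(\alpha,\sigma)+f_B(\beta,\sigma^{-1})$ is the maximum over $(q,q')$ of $g_A(s,q)/s+g_B(s',q')/s'+h\cdot(q-q')$. By Step~1 and Sion's theorem, taking the infimum over $h$ imposes $q=q'$. As $1/(\alpha-1)=(1-s)/s$, we get
\begin{align}
R=\inf_{s,s'}\,\max_q\Big(\max_{\gamma_A}\varphi_A(s;q,\gamma_A)+\max_{\gamma_B}\varphi_B(s';q,\gamma_B)\Big)\,.
\end{align}
The function $\varphi_A$ is convex in $u=1/s$, because $u\Lambda^\gamma_x(1/u)$ is the perspective of a convex function. It is concave in $\gamma$, because $\gamma\mapsto\gamma^s$ is operator concave. Its maximum over $\gamma$ is concave in $q$ by Step~1. Applying Sion's theorem to $q$, and then to $\gamma_A$ and $\gamma_B$, we find $q,\gamma_A,\gamma_B$ with
\begin{align}\label{eq_saddle}
\inf_s\varphi_A(s;q,\gamma_A)+\inf_{s'}\varphi_B(s';q,\gamma_B)>r\,.
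\end{align}
Mixing $\gamma_A$ with the maximally mixed state, with weight $\zeta$, lowers $\varphi_A$ by at most $-\log(1-\zeta)$, uniformly in $s$. This follows from the operator monotonicity of $\gamma\mapsto\gamma^s$. So we may assume $\gamma_A,\gamma_B>0$. Moreover $D(q\|p)\le e$, since otherwise both infima in~\eqref{eq_saddle} would be $-\infty$.

\paragraph{Step 4: choosing the tilts.}
Consider $e_A$ and $y_A$ in~\eqref{eq_ey} as functions of $s_A$, and abbreviate $\varphi(s)=\varphi_A(s;q,\gamma_A)$, which extends continuously to $s=1$. The function $e_A$ is continuous and equals $D(q\|p)\le e$ at $s_A=0$.

If $e_A<e$ at $s_A=1$, we take $s_A=1$, and then $y_A=\Lambda_A(1)-D(q\|p)=\varphi(1)$. Otherwise we choose $s_A\in[0,1]$ with $e_A=e$. If $s_A>0$, this equation gives $y_A=\varphi(s_A)$. If $s_A=0$, then $D(q\|p)=e$ and $y_A=\Lambda_A'(0)-e=\lim_{s\to0}\varphi(s)$.

In every case $e_A\le e$ and $y_A\ge\inf_s\varphi(s)$. We choose $s_B$ in the same way, and~\eqref{eq_saddle} gives $y_A+y_B>r$. \qed

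\begin{thebibliography}{99}
\small

\bibitem{ADJ17} A.~Anshu, V.~K. Devabathini, and R.~Jain. Quantum communication using coherent rejection sampling. \emph{Phys. Rev. Lett.} 119, 120506, 2017.

\bibitem{AJW18} A.~Anshu, R.~Jain, and N.~A. Warsi. A one-shot achievability result for quantum state redistribution. \emph{IEEE Trans. Inf. Theory} 64, 2018.

\bibitem{Beigi13} S.~Beigi. A new quantum data processing inequality. \emph{J. Math. Phys.} 54, 082202, 2013.

\bibitem{BCT16} M.~Berta, M.~Christandl, and D.~Touchette. Smooth entropy bounds on one-shot quantum state redistribution. \emph{IEEE Trans. Inf. Theory} 62, 2016.

\bibitem{BSW15} M.~Berta, K.~P. Seshadreesan, and M.~M. Wilde. R\'enyi generalizations of the conditional quantum mutual information. \emph{J. Math. Phys.} 56, 022205, 2015.

\bibitem{CL25} H.-C. Cheng and P.-C. Liu. Error exponents for quantum packing problems via an operator layer cake theorem. arXiv:2507.06232, 2025.

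\bibitem{CJPP15} T.~Cooney, M.~Junge, C.~Palazuelos, and D.~P\'erez-Garc\'ia. Rank-one quantum games. \emph{Comput. Complexity} 24, 2015.

\bibitem{DZ98} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{DY08} I.~Devetak and J.~Yard. Exact cost of redistributing multipartite quantum states. \emph{Phys. Rev. Lett.} 100, 230501, 2008.

\bibitem{GBT26} I.~George, M.~Berta, and M.~Tomamichel. R\'enyi quantum conditional mutual information. arXiv:2612.34883, 2026.

\bibitem{Hayashi02} M.~Hayashi. Optimal sequence of quantum measurements in the sense of Stein's lemma in quantum hypothesis testing. \emph{J. Phys. A} 35, 10759, 2002.

\bibitem{LWD16} F.~Leditzky, M.~M. Wilde, and N.~Datta. Strong converse theorems using R\'enyi entropies. \emph{J. Math. Phys.} 57, 082202, 2016.

\bibitem{LY24} K.~Li and Y.~Yao. Reliability function of quantum information decoupling via the sandwiched R\'enyi divergence. \emph{Commun. Math. Phys.} 405, 2024.

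\bibitem{MO21} M.~Mosonyi and T.~Ogawa. Divergence radii and the strong converse exponent of classical-quantum channel coding with constant compositions. \emph{IEEE Trans. Inf. Theory} 67, 2021.

\bibitem{MDSFT13} M.~M\"uller-Lennert, F.~Dupuis, O.~Szehr, S.~Fehr, and M.~Tomamichel. On quantum R\'enyi entropies: a new generalization and some properties. \emph{J. Math. Phys.} 54, 122203, 2013.

\bibitem{NS09} M.~Nussbaum and A.~Szko{\l}a. The Chernoff lower bound for symmetric quantum hypothesis testing. \emph{Ann. Statist.} 37, 2009.

\bibitem{PS70} R.~T. Powers and E.~St{\o}rmer. Free states of the canonical anticommutation relations. \emph{Commun. Math. Phys.} 16, 1970.

\bibitem{RV14} O.~Regev and T.~Vidick. Elementary proofs of Grothendieck theorems for completely bounded norms. \emph{J. Operator Theory} 71, 2014.

\bibitem{Sharma15} N.~Sharma. Random coding exponents galore via decoupling. arXiv:1504.07075, 2015.

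\bibitem{Sion58} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.} 8, 1958.

\bibitem{SBT17} D.~Sutter, M.~Berta, and M.~Tomamichel. Multivariate trace inequalities. \emph{Commun. Math. Phys.} 352, 2017.

\bibitem{TBH14} M.~Tomamichel, M.~Berta, and M.~Hayashi. Relating different quantum generalizations of the conditional R\'enyi entropy. \emph{J. Math. Phys.} 55, 082206, 2014.

\bibitem{Uhlmann76} A.~Uhlmann. The ``transition probability'' in the state space of a $*$-algebra. \emph{Rep. Math. Phys.} 9, 1976.

\bibitem{WWY14} M.~M. Wilde, A.~Winter, and D.~Yang. Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy. \emph{Commun. Math. Phys.} 331, 2014.

\bibitem{Witsenhausen75} H.~S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.} 28, 1975.

\bibitem{YD09} J.~Yard and I.~Devetak. Optimal quantum source coding with quantum side information at the encoder and decoder. \emph{IEEE Trans. Inf. Theory} 55, 2009.

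\end{thebibliography}

\end{document}
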